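# Intercusp parameters are ratios of traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neumann and Tsvietkova proved that the intercusp and translation parameters of a cusped hyperbolic 3-manifold lie in its invariant trace field, and that suitable finite sets of them generate the field. We give a short proof that uses only the definition of the field. Each parameter is an explicit ratio of traces of products of at most three matrices $m-I$, where $m$ is a meridian, and $m-I=\frac12(m^2-I)$. The same formulas show that one intercusp parameter always suffices to generate the field.

## 1. Introduction

### The theorem

Let $M=\mathbb H^3/\Gamma$ be a cusped oriented hyperbolic 3-manifold of finite volume, with $\Gamma\subset \mathrm{PSL}_2(\mathbb C)$. Its *invariant trace field* $k$ is generated over $\mathbb Q$ by the traces of the elements of $\Gamma^{(2)}=\langle\gamma^2:\gamma\in\Gamma\rangle$.

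We recall the parameters of [NT], which go back to [TT]. In each cusp choose an oriented essential simple closed curve, the *meridian*, and take the horospherical torus on which it has geodesic length 1. A *horosphere* will always mean a lift to $\mathbb H^3$ of one of these tori.

Each horosphere $H$ has a meridional translation $\mu_H\in\Gamma$, and $\mu_{\gamma H}=\gamma\mu_H\gamma^{-1}$ for $\gamma\in\Gamma$. We identify $H$ with $\mathbb C$, up to translation, by placing it at height 1 in upper half-space so that $\mu_H$ is $z\mapsto z+1$. For $H'\ne H$, the *foot* $[H,H']$ is the point of $H$ on the geodesic joining the centres of $H$ and $H'$.

* An *intercusp arc* is the geodesic segment from $[H,H']$ to $[H',H]$, possibly of length zero. Let $d$ be its length. Transport the meridian direction of $H$ along it, and let $\theta$ be the angle in $H'$ from the result to the meridian direction of $H'$. The *intercusp parameter* is $w(H,H')=e^{-d-i\theta}$.
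* A *cusp arc* is the straight segment in $H_2$ from $[H_2,H_1]$ to $[H_2,H_3]$, where $H_1\neq H_2\neq H_3$. Its *translation parameter* is $u(H_1,H_2,H_3)=[H_2,H_3]-[H_2,H_1]\in\mathbb C$.

We use the same names for the images of these arcs in $M$. A *tunnel collection* is a finite set of intercusp arcs that can be isotoped to be disjoint, fixing their endpoints, so that removing neighbourhoods of the arcs and of the cusps leaves a handlebody.

**Theorem 1** (Neumann–Tsvietkova [NT, Theorems 3.3 and 3.4, Proposition 4.2]).

**(a)** *Every intercusp parameter and every translation parameter lies in $k$.*

**(b)** *Let $X$ be a connected graph whose edges are intercusp arcs and cusp arcs of $M$. If $\pi_1X\to\pi_1M$ is onto, then the parameters of the edges of $X$ generate $k$.*

**(c)** *If $M$ has a tunnel collection of $n$ arcs, then $k$ is generated by their $n$ intercusp parameters together with $2n$ translation parameters.*

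In (b), as in the proof in [NT], a path in $X$ passes from one arc to another only at a common endpoint. We do not need $X$ to be finite, or the arcs to be embedded or disjoint.

### Previous work

The simplest proof I know in the literature is the original one. It deduces (a) from two other results.

1. The first is a theorem of Neumann and Reid [NR, Theorem 2.4]: if three cusp points are placed at $0,1,\infty$, then all cusp points lie in $k\cup\{\infty\}$. This handles the translation parameters. Its standard proof first conjugates $\Gamma^{(2)}$ into $\mathrm{PSL}_2(k)$, which in [MR] is done by splitting the invariant quaternion algebra.
2. The second is a formula for the shape of an ideal tetrahedron in terms of one intercusp parameter and two translation parameters ([TT, Theorem 4.1], [NT, Theorem 3.2]). This then handles the intercusp parameters.

The proof of (b) in [NT] also quotes [NR, Theorem 2.1], that the traces of squares generate $k$. Garoufalidis, Goerner and Zickert [GGZ] prove an analogous theorem for the Ptolemy coordinates of a triangulation and the ordinary trace field.

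### What is new

Let $m_H\in\mathrm{SL}_2(\mathbb C)$ be the lift of $\mu_H$ with trace 2, and put $N_H=m_H-I$. Write $N_i$ for $N_{H_i}$. We replace both ingredients above by the identities

$$
\boxed{\;w(H_1,H_2)=\frac1{\operatorname{tr}(N_1N_2)},\qquad
u(H_1,H_2,H_3)=-\frac{\operatorname{tr}(N_1N_2N_3)}{\operatorname{tr}(N_1N_2)\operatorname{tr}(N_2N_3)}\;}
\tag{1}
$$

They are proved by multiplying three $2\times2$ matrices, and (a) follows at once. The argument uses no tetrahedra or quaternion algebras, and it does not conjugate any group into $\mathrm{PSL}_2(k)$.

The main simplification is thus in (a). For (b) and (c) we keep the idea of [NT], which is to multiply matrices along paths, but we need no result from [NR] or [NT].

The identities also answer the question of how few parameters can generate $k$. In [NT] one parameter is shown to suffice for two-bridge links and for one family of closed braids. To my knowledge the general statement is new.

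**Theorem 2.** *For every $M$ and every horosphere $H$, there is $\gamma\in\Gamma$ with $\gamma H\ne H$ and $k=\mathbb Q\big(w(H,\gamma H)\big)$.*

Some of the ingredients are classical. Describing a pair of parabolics by the trace of their product goes back at least to Riley [Ri]. The first identity in (1) is a matrix form of known determinant formulas for that trace [CKKY] and for the complex distance between horospheres [Ma]. The nilpotent $m_H-I$ is the element used in [MR] to split the quaternion algebra. Our point is that the parameters can be read directly from these nilpotents.

## 2. Proof of Theorem 1

### Coordinates

For $H\ne H'$, let $z_{HH'}$ be the unique Möbius coordinate on the sphere at infinity in which $\mu_H$ is $z\mapsto z+1$ and $H'$ is centred at $0$. Then

$$
z_{H_2H_3}=z_{H_2H_1}-u(H_1,H_2,H_3),\qquad z_{H'H}=\frac{w(H,H')}{z_{HH'}}.
\tag{2}
$$

Both formulas restate the definitions. The first holds because, when $H_2$ is the plane at height 1, each foot $[H_2,H_i]$ lies directly above the centre of $H_i$.

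For the second, work in the coordinate $z_{HH'}$ and put $w=w(H,H')$. The intercusp arc descends the vertical axis from height 1 to height $e^{-d}=|w|$. The meridian direction is $1$ at its top and $e^{-i\theta}=w/|w|$ at its bottom. (The sign of $\theta$ appears because a horosphere is oriented as seen from its centre, so $H'$ is seen from below.) The half-turn $z\mapsto w/z$ acts on upper half-space by
$$(z,h)\mapsto \frac{(w\bar z,\ |w|h)}{|z|^2+h^2}.$$
It exchanges these two points with their directions. Hence it exchanges $H$ with $H'$ and conjugates $\mu_H$ to $\mu_{H'}$. This proves the second formula, which also shows that $w$ is symmetric.

### Proof of (a)

Let $H_1\ne H_2\ne H_3$, and put $w=w(H_1,H_2)$, $w'=w(H_2,H_3)$ and $u=u(H_1,H_2,H_3)$. Work in the coordinate $z=z_{H_2H_1}$. By (2), the meridians $\mu_{H_1},\mu_{H_2},\mu_{H_3}$ add 1 to $w/z$, to $z$, and to $w'/(z-u)$, respectively. In matrices,

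$$
N_1=\frac1w\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
N_2=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
N_3=\frac1{w'}\begin{pmatrix}u&-u^2\\1&-u\end{pmatrix}.
\tag{3}
$$

Therefore
$$
\operatorname{tr}(N_1N_2)=\frac1w,\qquad \operatorname{tr}(N_2N_3)=\frac1{w'},\qquad \operatorname{tr}(N_1N_2N_3)=-\frac{u}{ww'}.
$$
Traces do not depend on the coordinate, so this proves (1).

Since $N_H^2=0$, we have $N_H=\frac12(m_H^2-I)$. So any product of matrices $N_H$ is a rational linear combination of matrices representing elements of $\Gamma^{(2)}$, and its trace lies in $k$. By (1), $w$ and $u$ lie in $k$. ∎

### Proof of (b)

Let $K$ be the field generated by the parameters of $X$. By (a), $K\subset k$.

By hypothesis, the lift of $X$ to $\mathbb H^3$ is a connected $\Gamma$-invariant graph. Each vertex is a foot $[H,H']$, and so has a coordinate $z_{HH'}$. By (2), the coordinates at the two ends of an edge differ by an element of $\mathrm{PGL}_2(K)$. By connectedness, so do the coordinates at any two vertices.

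Fix a vertex $v$, with coordinate $z$, and let $\gamma\in\Gamma$. The coordinate at $\gamma^{-1}v$ is $z\circ\gamma$. So in the coordinate $z$, the element $\gamma$ is represented by some $A\in\mathrm{GL}_2(K)$, and $\gamma^2$ is represented by $A^2/\det A\in\mathrm{SL}_2(K)$. Hence $\Gamma^{(2)}\subset\mathrm{PSL}_2(K)$, and $k\subset K$. ∎

### Proof of (c)

Let $Y$ be the union of the cusp tori, pushed slightly into the cusps if they touch, and the disjoint isotoped tunnels. The compact core of $M$ is a regular neighbourhood of $Y$ with a handlebody attached along its whole boundary, that is, with 2-handles and a 3-handle attached. So $Y$ is connected and $\pi_1Y\to\pi_1M$ is onto.

Suppose a torus $T$ contains the tunnel ends $x_1,\dots,x_s$. Replace $T$ by $s-1$ cusp arcs joining $x_1$ to $x_2,\dots,x_s$ and two closed cusp arcs at $x_1$ that generate $\pi_1T$, one of them the meridian. Every path in $T$ between tunnel ends is homotopic, fixing its endpoints, to a path along these arcs. Doing this for every torus therefore gives a graph to which (b) applies.

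The meridian has parameter 1, so only $s$ translation parameters are needed from $T$. The numbers $s$ add up to $2n$. ∎

This completes the proof of Theorem 1.

**Remark.** In the coordinate $z_{HH'}$, every finite cusp point is a translation parameter. So (a) shows that all cross-ratios of cusp points lie in $k$. The result of Neumann and Reid on which the original proof rests is now a corollary.

## 3. Proof of Theorem 2

In this section only, we use the standard fact that $k$ is a number field [MR, Theorem 3.1.2].

Fix $H_0\ne H$ and work in the coordinate $z_{HH_0}$. Put $N=N_H$ and $t=\operatorname{tr}(NN_0)\ne0$. By (3), $NN_0=\operatorname{diag}(t,0)$.

We first note that the traces
$$
\operatorname{tr}(NN_{H'}),\qquad \operatorname{tr}(NN_{H'}N_0)\qquad(H'\ne H)
$$
generate $k$. By (1), the subfield of $k$ that they generate contains every $w(H,H')$ and every $u(H_0,H,H')$. By (3), it contains the entries of every $N_{H'}$. By (1) again, it contains all parameters. So it equals $k$, by Theorem 1(b) applied to the graph of all arcs.

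Since $k$ is a number field, finitely many $H'$ suffice. List them, append $H_0,H,H_0$, and call the resulting list $H_1,\dots,H_r$. For variables $x=(x_1,\dots,x_r)$, put
$$
g(x)=(I+x_1N_1)\cdots(I+x_rN_r),\qquad c(x)=\operatorname{tr}\big(Ng(x)\big).
$$
Thus $c(x)$ is the lower left entry of $g(x)$. For $i_1<\dots<i_j$, the coefficient of $x_{i_1}\cdots x_{i_j}$ in $c$ is $\operatorname{tr}(NN_{i_1}\cdots N_{i_j})$. So the coefficients of $c$ lie in $k$ and generate it. They include both $t$ and $\operatorname{tr}(NN_0NN_0)=t^2$.

For an embedding $\sigma:k\to\mathbb C$, let $c^\sigma$ be the polynomial obtained by applying $\sigma$ to the coefficients of $c$. Suppose $(c^\sigma)^2=c^2$. Then $c^\sigma=\varepsilon c$ with $\varepsilon=\pm1$, so $\sigma(t)=\varepsilon t$ and $\sigma(t^2)=\varepsilon t^2$. This forces $\varepsilon=1$. Hence $\sigma$ fixes all the coefficients, and it is the inclusion $\iota$.

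It follows that the polynomial
$$
c\cdot\prod_{\sigma\ne\iota}\big((c^\sigma)^2-c^2\big)
$$
is nonzero. Choose $a\in\mathbb Z^r$ at which it does not vanish. The matrix $G=g(a)=m_{H_1}^{a_1}\cdots m_{H_r}^{a_r}$ represents an element $\gamma\in\Gamma$. Its lower left entry $c(a)$ is nonzero, so $\gamma H\ne H$. By (1),
$$
\frac1{w(H,\gamma H)}=\operatorname{tr}(NGNG^{-1})=-c(a)^2.
$$
By the choice of $a$, every embedding $\sigma\ne\iota$ moves this element of $k$. It therefore generates $k$. ∎

Theorem 2 does not replace Theorem 1(c), where the intercusp arcs are prescribed. We also make no claim that the arc it provides is embedded in $M$.
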